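# A Short Proof of the Phase Transition Formula for Complex Approximate Message Passing (CAMP)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compressed sensing aims to reconstruct a sparse vector from fewer linear measurements than it has entries. For complex-valued data, Maleki, Anitori, Yang, and Baraniuk determined the phase transition curve of the state evolution associated with complex LASSO and CAMP. Their proof depends on the concavity of the mean square error map, which they establish by a long calculation with second derivatives of the complex soft thresholding function. In this paper, we prove their formula for every signal distribution without concavity and without differentiating that function. We observe that the normalized squared error of soft thresholding is the slope of the lowest member of a family of straight lines. It is therefore monotone in the noise level for each realization of the signal and the noise. Monotone convergence and one tangent line inequality then give the curve. The same observation yields the convergence rate and the noise sensitivity.

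**Index Terms:** compressed sensing, complex-valued LASSO, approximate message passing, state evolution, phase transition.

## I. Introduction

A basic question in compressed sensing is how sparse a vector $s_o\in\mathbb C^N$ must be before a given algorithm can reconstruct it from $n<N$ random measurements $y=As_o+w$. Two standard algorithms are the complex LASSO (c-LASSO), which minimizes $\frac12\|y-Ax\|_2^2+\lambda\sum_i|x_i|$, and complex approximate message passing (CAMP). Maleki, Anitori, Yang, and Baraniuk [1] analyze both through a scalar recursion called state evolution (SE). Their main result, [1, Theorem III.5], is a parametric formula for the sparsity level at which this recursion ceases to converge to zero.

We give a short, self-contained proof of that theorem. We first fix the notation and the performance criteria, and then compare our argument with the existing ones.

### A. Notation

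For $a,b\in\mathbb C$, let $\langle a,b\rangle\triangleq\mathrm{Re}(a\bar b)$. For real $u$, let $u_+\triangleq\max(u,0)$. Complex soft thresholding at level $\tau\ge0$ is
$$\eta(y;\tau)\triangleq(|y|-\tau)_+\,\frac{y}{|y|},\qquad \eta(0;\tau)\triangleq0 .$$

The undersampling ratio is $\delta\in(0,1]$, the normalized sparsity is $\rho\in[0,1/\delta]$, and $\epsilon\triangleq\rho\delta$. The random variable $X$ equals $0$ with probability $1-\epsilon$. Otherwise it is drawn from an arbitrary distribution $G$ on $\mathbb C\setminus\{0\}$. The variable $Z\sim CN(0,1)$ is independent of $X$. Thus $\mathbb EZ=0$, $\mathbb E|Z|^2=1$, and $|Z|$ has density $2\omega e^{-\omega^2}$. Define
$$q(\tau)\triangleq\mathbb E(|Z|-\tau)_+,\qquad h(\tau)\triangleq\mathbb E(|Z|-\tau)_+^2,$$
$$M(\epsilon,\tau)\triangleq\epsilon(1+\tau^2)+(1-\epsilon)h(\tau).$$

The functions $q$ and $h$ are positive, continuous, and decreasing, and $h(0)=1$. Hence $M(\epsilon,0)=1$, and $M(\epsilon,\tau)$ is strictly increasing in $\epsilon$ when $\tau>0$.

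### B. Performance criteria

Let $\sigma^2$ be the variance of the measurement noise. SE is the recursion $m_{t+1}=\Psi(m_t)$, where the mean square error (MSE) map is
$$\Psi(m)\triangleq\mathbb E\,|\eta(X+\nu Z;\tau\nu)-X|^2,\qquad \nu\triangleq\sqrt{\sigma^2+m/\delta}. \tag{1}$$
In [1] the recursion starts from $m_0=\mathbb E|X|^2$. We allow any finite $m_0\ge0$. The two criteria below are those of [1].

*1) Noise-free measurements:* Let $\sigma=0$. *Region I* is the set of $\rho$ such that $\Psi(m)<m$ for all $m>0$. Its supremum is denoted by $\rho_{SE}(\delta,G,\tau)$, and is taken to be $0$ if the set is empty. We will see that it does not depend on $G$. The phase transition curve is
$$\rho_{SE}(\delta)\triangleq\sup_{\tau\ge0}\rho_{SE}(\delta,G,\tau). \tag{2}$$

*2) Noisy measurements:* For $\sigma>0$, let $\mathrm{fMSE}\triangleq\lim_t m_t\in(0,\infty]$. We will prove that this limit exists. The noise sensitivity is
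$$\mathrm{NS}^{SE}(\delta,\rho)\triangleq\inf_{\tau\ge0}\ \sup_{\sigma>0}\ \sup_{\mathbb P(X\ne0)\le\rho\delta}\ \frac{\mathrm{fMSE}}{\sigma^2}.$$

### C. Contributions

The formulas for these two quantities are due to [1]. Our contribution is the proof, which has two steps.

1. We study the part of the observation that thresholding *removes*. After scaling, it minimizes a function that is affine in the noise level $\nu$, and the coefficient of $\nu$ is the normalized squared error. Adding two inequalities then shows that this error is monotone in $\nu$. This step replaces both the phase invariance lemma and the concavity lemma of [1].
2. For each $\tau$, we exhibit the sparsity at which $\tau$ is the best threshold, and we certify this with a tangent line. This gives global optimality and uniqueness of the threshold along with the formula.

No result of [1], or of any other paper, is used in the proofs.

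### D. Related work

The SE framework, including the use of concavity to locate the transition, comes from Donoho, Maleki, and Montanari [2], [3]. In the complex case, [1] first removes the phase of $X$ by integration in polar coordinates. It then computes $\Psi''$, which involves Dirac masses on the threshold circle, and determines its sign [1, Lemmas III.2 and V.2].

Donoho, Johnstone, and Montanari [4] relate SE transitions to minimax denoising risk for many denoisers, including block soft thresholding. They also point out the usefulness of monotonicity of $\Psi(m)/m$. The parametric curve for general block length appears in [5].

The shortest earlier route that we know goes through Oymak and Hassibi [6, Theorem 1.1]. They identify the worst-case normalized risk of any proximal denoiser and show that it is approached as the noise vanishes. Applied to the modulus and averaged over $X$, their theorem gives the supremum and the limit in our Lemma II.1. Their upper bound uses optimality conditions, the subgradient inequality, and the Cauchy–Schwarz inequality. Their matching lower bound is a separate analysis of a first-order approximation to the denoising problem. Our argument is specific to thresholding and needs neither subgradients nor that approximation. It also proves monotonicity in the noise level, which settles the noisy case.

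Han [7] proves the analogous monotonicity for least squares under a convex constraint and uses it to solve a fixed point equation. Section III-D parallels his Proposition 2.1.

The two devices we use are classical. Comparing the minimizers for two values of a weight is standard in the theory of penalty methods [8]. The monotonicity it produces here is known in optimization as the monotonicity of the proximal gradient mapping in the step size [9], [10, Ch. 10]. Convexity in the threshold is used in a similar way in the statistical dimension calculations of [11].

### E. Organization of the paper

Section II states the results. Section III proves them, and the proof of the main theorem is complete at the end of Section III-B. Section IV concludes.

## II. Formal analysis of CAMP and c-LASSO

### A. State evolution

Define the normalized risk
$$R(\nu)\triangleq\nu^{-2}\,\mathbb E\,|\eta(X+\nu Z;\tau\nu)-X|^2,\qquad \nu>0,$$
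so that $\Psi(m)=\nu^2R(\nu)$. The following lemma contains all that the main theorem needs to know about soft thresholding.

**Lemma II.1.** *For every $G$, $\epsilon$, and $\tau$, the function $R$ is nonincreasing, $R\ge h(\tau)$, and $R(\nu)\uparrow M(\epsilon,\tau)$ as $\nu\downarrow0$.*

The proof is in Section III-A.

### B. Noise-free signal recovery

**Proposition II.2.** *Let $\sigma=0$ and $M=M(\epsilon,\tau)$.*

*(a) If $M<\delta$, then $\rho$ is in Region I, and $m_t\le(M/\delta)^t\,m_0$.*

*(b) If $M>\delta$, then $\rho$ is not in Region I, and $m_t\not\to0$ whenever $m_0>0$.*

*Proof.* By Lemma II.1, the ratio $\Psi(m)/m=R(\sqrt{m/\delta})/\delta$ is positive and increases to $M/\delta$ as $m\downarrow0$. This gives (a). In case (b), $\Psi(m)>m$ for all small $m>0$, so the positive sequence $m_t$ cannot tend to zero. ∎

For $\tau>0$, the proposition determines Region I up to its endpoint. For $\tau=0$, we have $\Psi(m)=m/\delta$. In both cases $\rho_{SE}(\delta,G,\tau)$ is independent of $G$.

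We now state the main theorem, with the functions used in [1]:
$$\chi_1(\tau)\triangleq\int_\tau^\infty\omega(\tau-\omega)e^{-\omega^2}d\omega=-\frac{q(\tau)}2,\qquad
\chi_2(\tau)\triangleq\int_\tau^\infty\omega(\omega-\tau)^2e^{-\omega^2}d\omega=\frac{h(\tau)}2 .$$

**Theorem II.3** ([1, Theorem III.5]). *For every $G$, the phase transition curve is given by*
$$\rho_{SE}(\delta)=\frac{\chi_1(\tau)}{(1+\tau^2)\chi_1(\tau)-\tau\chi_2(\tau)},\qquad
\delta=\frac{4(1+\tau^2)\chi_1(\tau)-4\tau\chi_2(\tau)}{-2\tau+4\chi_1(\tau)}, \tag{3}$$
*where $\tau$ ranges over $[0,\infty)$. Each $\delta\in(0,1]$ corresponds to exactly one $\tau$. If $\delta<1$, this $\tau$ is the unique maximizer in (2).*

The proof is in Section III-B. The statement in the arXiv version of [1] has $\chi_2$ in the last denominator of (3). That is a misprint, since it gives $\delta=-\sqrt\pi/2$ at $\tau=0$. The proof in [1] arrives at (3) as written here.

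The high undersampling limit of [1, Theorem III.6] follows, with one more term.

**Corollary II.4.** *As $\delta\to0$,*
$$\frac1{\rho_{SE}(\delta)}=\log\frac1{2\delta}+2+o(1).$$

The proof is in Section III-C.

### C. Noise sensitivity

Lemma II.1 also gives the noise sensitivity formula of [1, Theorem III.11 and Proposition III.13]. Let $M^\flat(\epsilon)\triangleq\inf_{\tau\ge0}M(\epsilon,\tau)$.

**Theorem II.5.** *Let $\sigma>0$. If $h(\tau)<\delta$, then $\Psi$ has exactly one fixed point, and $m_t$ converges to it. Otherwise $m_t\to\infty$. Moreover,*
$$\mathrm{NS}^{SE}(\delta,\rho)=
\begin{cases}\dfrac{M^\flat(\rho\delta)}{1-M^\flat(\rho\delta)/\delta},&\rho<\rho_{SE}(\delta),\\[2mm]
\infty,&\rho\ge\rho_{SE}(\delta).\end{cases}$$

The proof is in Section III-D.

### D. Discussion

*1) Connection to the algorithms:* Like their counterparts in [1], the results above are statements about the recursion (1). That SE describes CAMP and c-LASSO for large Gaussian matrices is a separate matter, which we neither use nor reprove. It is stated in [1, Theorems III.15 and III.16], with a reference to the real-valued proofs of Bayati and Montanari [12], [13]. A recent treatment of SE for complex message passing is [14].

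*2) Extensions:* Section III-A uses only $\mathbb EZ=0$ and $\mathbb E|Z|^2=1$, and it applies unchanged in $\mathbb R^B$. With $q$ and $h$ computed from $Z\sim N(0,I_B/B)$, Section III-B shows that the SE transition for blocks of length $B$ is $\rho=\epsilon_\tau/\delta_\tau$ at $\delta=\delta_\tau$, in the notation of (5). This recovers the curves of [2], [4], [5].

## III. Proofs of the main results

### A. Proof of Lemma II.1

Fix $x,z\in\mathbb C$. Let $p_\nu$ be the point of the disc $D\triangleq\{p:|p|\le\tau\}$ nearest to $z+x/\nu$. Soft thresholding at level $\tau$ subtracts from its argument the nearest point of $D$. By scaling, $\eta(x+\nu z;\tau\nu)=x+\nu z-\nu p_\nu$. Hence
$$L_\nu\triangleq\nu^{-2}\,|\eta(x+\nu z;\tau\nu)-x|^2=|z-p_\nu|^2 .$$

Expanding $\nu\,|z+x/\nu-p|^2$ and dropping the terms free of $p$, we see that
$$p_\nu\ \text{ minimizes }\ \nu\,|z-p|^2-2\langle x,p\rangle\ \text{ over }p\in D. \tag{4}$$
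Therefore, for any $\nu,\nu'>0$,
$$\begin{aligned}
\nu L_\nu-2\langle x,p_\nu\rangle&\le\nu L_{\nu'}-2\langle x,p_{\nu'}\rangle,\\
\nu' L_{\nu'}-2\langle x,p_{\nu'}\rangle&\le\nu' L_\nu-2\langle x,p_\nu\rangle .
\end{aligned}$$
The sum of these inequalities is $(\nu-\nu')(L_\nu-L_{\nu'})\le0$. So $L_\nu$ is nonincreasing in $\nu$.

Since $p_\nu\in D$, we have $L_\nu\ge(|z|-\tau)_+^2$, with equality if $x=0$. If $x\ne0$, then $p_\nu=\tau(x+\nu z)/|x+\nu z|$ for small $\nu$. In that case $L_\nu\uparrow|z-\tau u|^2$ as $\nu\downarrow0$, where $u=x/|x|$.

Now take $(x,z)=(X,Z)$, so that $R(\nu)=\mathbb EL_\nu$. For every fixed $u$ with $|u|=1$, we have $\mathbb E|Z-\tau u|^2=1+\tau^2$. Independence and monotone convergence give
$$R(\nu)\uparrow(1-\epsilon)h(\tau)+\epsilon(1+\tau^2).\qquad∎$$

### B. Proof of Theorem II.3

For $\tau\ge0$, define
$$\epsilon_\tau\triangleq\frac{q(\tau)}{\tau+q(\tau)},\qquad
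\delta_\tau\triangleq M(\epsilon_\tau,\tau)=\frac{(1+\tau^2)q(\tau)+\tau h(\tau)}{\tau+q(\tau)}. \tag{5}$$
Since $q=-2\chi_1$ and $h=2\chi_2$, the relations (3) say exactly that $\rho_{SE}(\delta_\tau)=\epsilon_\tau/\delta_\tau$.

The convex function $s\mapsto(|Z|-s)_+^2$ lies above its tangent line at $\tau$. Taking expectations gives $h(s)\ge h(\tau)-2(s-\tau)q(\tau)$. Insert this bound and the identity $s^2=\tau^2+2\tau(s-\tau)+(s-\tau)^2$ into $M(\epsilon_\tau,s)$. The linear terms cancel because $\epsilon_\tau\tau=(1-\epsilon_\tau)q(\tau)$, and we obtain
$$M(\epsilon_\tau,s)\ \ge\ \delta_\tau+\epsilon_\tau(s-\tau)^2\qquad\text{for all }s\ge0. \tag{6}$$
Taking $s=0$ shows that $\delta_\tau<1$ when $\tau>0$.

Let $\tau>0$ and $\delta=\delta_\tau$. We apply Proposition II.2 on each side of $\epsilon_\tau$.

- If $\epsilon<\epsilon_\tau$, then $M(\epsilon,\tau)<\delta$. Hence $\rho$ is in Region I for the threshold $\tau$.
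- If $\epsilon>\epsilon_\tau$, then $M(\epsilon,s)\ge M(\epsilon_\tau,s)\ge\delta$ for all $s\ge0$. The first inequality is strict for $s>0$, and the second is strict for $s=0$. Hence $\rho$ is outside Region I for every threshold.

This proves $\rho_{SE}(\delta_\tau)=\epsilon_\tau/\delta_\tau$, with the supremum in (2) attained at $\tau$. No $s\ne\tau$ attains it, since (6) gives $M(\epsilon,s)>\delta$ already for some $\epsilon<\epsilon_\tau$.

At the endpoint $\tau=0$, we have $\epsilon_\tau=\delta_\tau=1$. Given $\epsilon<1$, choose $s>0$ so small that $\epsilon_s>\epsilon$. Then $M(\epsilon,s)<\delta_s<1$. Hence $\rho_{SE}(1)=1$, as claimed.

Finally, $\delta_\tau$ is positive and continuous, equals $1$ at $\tau=0$, and tends to $0$ as $\tau\to\infty$ because $q$ and $h$ decay exponentially. So it takes every value $\delta\in(0,1]$. It takes each value only once, because $\delta_\tau=\delta$ forces $\epsilon_\tau=\delta\rho_{SE}(\delta)$, and $\epsilon_\tau$ is strictly decreasing. ∎

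### C. Proof of Corollary II.4

We use $\mathbb P(|Z|>\omega)=e^{-\omega^2}$, the substitution $\omega=\tau+v/(2\tau)$, and dominated convergence. As $\tau\to\infty$, they give
$$q(\tau)=\int_\tau^\infty e^{-\omega^2}d\omega\sim\frac{e^{-\tau^2}}{2\tau},\qquad
h(\tau)=\int_\tau^\infty2(\omega-\tau)e^{-\omega^2}d\omega\sim\frac{e^{-\tau^2}}{2\tau^2}.$$
By (5), $\delta_\tau\sim e^{-\tau^2}/2$, that is, $\tau^2=\log\frac1{2\delta_\tau}+o(1)$. Also by (5),
$$\frac1{\rho_{SE}(\delta_\tau)}=1+\tau^2+\frac{\tau h(\tau)}{q(\tau)}=\tau^2+2+o(1).$$
Since $\delta_\tau\to0$ forces $\tau\to\infty$, the claim follows. ∎

### D. Proof of Theorem II.5

*Fixed points.* If $h(\tau)\ge\delta$, then $\Psi(m)\ge\nu^2h(\tau)\ge m+\delta\sigma^2$, so $m_t\to\infty$.

Suppose that $h(\tau)<\delta$. In the notation of Section III-A, $L_\nu$ is continuous in $\nu$, is at most $(|z|+\tau)^2$, and tends to $(|z|-\tau)_+^2$ as $\nu\to\infty$. By dominated convergence, $R$ is continuous and tends to $h(\tau)$. Therefore
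$$\frac{\Psi(m)}m=\Big(\frac{\sigma^2}m+\frac1\delta\Big)R(\nu)$$
is continuous and, by Lemma II.1, decreases strictly from $\infty$ to $h(\tau)/\delta<1$. It equals $1$ at exactly one point $m^*$. Writing $\nu^*$ for the corresponding value of $\nu$, we have
$$\frac{\sigma^2}{m^*}=\frac1{R(\nu^*)}-\frac1\delta. \tag{7}$$

*Convergence.* The point $\eta(y;\lambda)$ minimizes $|v-y|^2+2\lambda|v|$ over $v\in\mathbb C$, as one sees by aligning $v$ with $y$ and then minimizing over $|v|$. Hence the error $e_\nu\triangleq\eta(x+\nu z;\tau\nu)-x$ minimizes
$$\nu^{-1}|e|^2-2\langle z,e\rangle+2\tau|x+e|$$
over $e\in\mathbb C$. The comparison that follows (4), now with weight $\nu^{-1}$, shows that $|e_\nu|^2$ is nondecreasing in $\nu$. Thus $\Psi$ is continuous and nondecreasing. It lies above the diagonal on $[0,m^*)$ and below it on $(m^*,\infty)$. So $m_t$ converges monotonically to $m^*$.

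*Noise sensitivity.* Fix $G$, $\epsilon$, and $\tau$. Write $M=M(\epsilon,\tau)$ and $c\triangleq\inf_{\sigma>0}\sigma^2/\mathrm{fMSE}$. We claim that
$$c=\Big(\frac1M-\frac1\delta\Big)_+ .$$
If $h(\tau)\ge\delta$, both sides vanish, since $M\ge h(\tau)$. Otherwise, (7) and $R\le M$ show that $c$ is at least the right-hand side. For the reverse inequality we may assume $c>0$. Then $m^*\le\sigma^2/c$, so $\nu^*\to0$ as $\sigma\to0$. Passing to the limit in (7) with Lemma II.1 gives $c\le1/M-1/\delta$. This proves the claim.

Consequently, $\sup_\sigma\mathrm{fMSE}/\sigma^2$ equals $M/(1-M/\delta)$ if $M<\delta$, and is infinite otherwise. This value does not depend on $G$, and it is nondecreasing in $M$ and hence in $\epsilon$. By Section III-B, $M^\flat(\rho\delta)<\delta$ when $\rho<\rho_{SE}(\delta)$, and $M^\flat(\rho\delta)\ge\delta$ when $\rho\ge\rho_{SE}(\delta)$. Taking the infimum over $\tau$ completes the proof. ∎

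## IV. Conclusions

We have derived the SE phase transition of CAMP and c-LASSO from the minimization property (4) and the tangent line bound (6). Concavity of the MSE map is not needed for this curve, for the linear convergence rate, or for the noise sensitivity. Monotonicity of the error and of the normalized error suffices, and both hold before any expectation is taken.
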